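\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}[1]{\mathbb{E}\left(#1\right)}
\newcommand{\El}[1]{\mathbb{E}_{\lambda}\left(#1\right)}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{An elementary proof of the Furstenberg type formula for distance stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Carrasco, Lessa, and Paquette which expresses the speed of a distance stationary sequence through a random horofunction with stationary increments. All of its conclusions are obtained without the theorems of Koml\'os, Blackwell--Dubins, and Kingman, on which the original argument rests. As an application we give a short proof of their low intensity asymptotics for the speed of hyperbolic Poisson--Delaunay random walks, and show that the error term is bounded.

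\medskip\noindent{\bf MSC2020:} 60G10, 37A30, 60G55, 05C81.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Call a random sequence $(x_n)_{n\in\Z}$ in a metric space distance stationary when shifting the index leaves the joint law of the distances $d(x_m,x_n)$ unchanged.

If its steps have finite mean length, such a sequence has a speed
\[\ell=\lim_{n\to+\infty}\frac1n d(x_0,x_n).\]
Carrasco, Lessa, and Paquette \cite[Theorem 3]{clp17} constructed, from the past of the sequence, a random horofunction $\xi$ whose increments along the sequence are stationary and average to $\ell$. This gives the Furstenberg type formula
\[\E{\ell}=\E{\xi(x_0)-\xi(x_1)}.\]

Their proof, which reappears in \cite{clp21}, rests on three substantial results. Koml\'os' theorem \cite{komlos} and a diagonal argument produce a limiting random measure. The Blackwell--Dubins theorem \cite{bd} turns convergent measures into convergent random horofunctions. Kingman's theorem \cite{kingman68} supplies the speed.

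In Part \ref{formulapart} we prove the full statement (Theorem \ref{main}) with none of the three. This is possible for the following reasons.

First, probabilities on a compact metric space can be regarded as bounded vectors in a Hilbert space. The limiting measure is then found by expanding a square.

Second, the horofunction only needs to be sampled once, after the limit has been taken. An inverse distribution function is enough for this.

Third, the law of the increments of $\xi$ is a limit of averages of shifts of one fixed law. This single identity gives both stationarity and the mean, and the existence of the speed comes out at the end.

Apart from basic measure theory we use only Birkhoff's theorem, weak compactness of the unit ball of a Hilbert space, and the fact that compact metric spaces are continuous images of the Cantor set.

In Part \ref{delaunaypart}, which is not needed for Part \ref{formulapart}, we turn to the principal application of the formula in \cite{clp17}. We reprove, again from scratch, that the Poisson--Delaunay random walk of intensity $\lambda$ in $\Hyp^d$ has speed asymptotic to $\frac{2}{d-1}\log(\lambda^{-1})$ as $\lambda\to0$. The argument shows that the difference between the two stays bounded (Theorem \ref{speed}).

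\part{The formula for speed\label{formulapart}}

The goal of this part is the proof of Theorem \ref{main}. We first place it among earlier work and say where its ingredients come from.

Horofunctions which detect the speed were found by Karlsson and Ledrappier \cite{kl} for cocycles of isometries of proper spaces, by averaging measures on a skew product. Gou\"ezel and Karlsson \cite{gk} treated semicontractions. Stationarity of the increments is not part of those statements. Sakamoto \cite{sakamoto} has recently proved a formula of the same kind for percolation clusters in hyperbolic groups, using the geometry of that setting.

The closest work is \cite{clp17}. The averages over the past belong to the statement proved there, and we keep the telescoping sum and the final comparison of expectations from its proof. These devices go back to Kingman's decomposition of subadditive processes, as does the idea of deducing the existence of $\ell$ from an additive minorant (see \cite{kingman68}, Burkholder's contribution to \cite{kingman73}, and \cite{deljunco}).

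The two lemmas below are classical in substance. Lemma \ref{cesaro} combines the selection argument of Banach and Saks \cite{bs} with the passage through squares from Rajchman's strong law. For real random variables bounded in $L^2$ its conclusion predates Koml\'os' theorem \cite{revesz}. Lemma \ref{sampling} is the usual randomization lemma (compare \cite[Lemma 3.22]{kallenberg}). Our contribution in this part is to observe that these elementary tools suffice. We prove both in full.

\section{Preliminaries}

\subsection{Stationarity and distance stationarity}

Fix a complete separable metric space $(M,d)$ and a point $o\in M$. A random sequence $(x_n)_{n\in\Z}$ in $M$ is \emph{distance stationary} when the arrays $(d(x_m,x_n))_{m,n}$ and $(d(x_{m+1},x_{n+1}))_{m,n}$ have the same law.

Let $T$ be the shift on $\R^\Z$, so that $(Ts)_n=s_{n+1}$. A random element $s$ of $\R^\Z$ is \emph{stationary} when $Ts$ has the same law as $s$. If moreover $s_0$ is integrable, Birkhoff's theorem says that $\frac1n(s_0+\cdots+s_{n-1})$ converges almost surely and in $L^1$. The limit, called the \emph{Birkhoff limit} of $s$, has mean $\E{s_0}$. The convergence also implies $s_n/n\to0$ almost surely.

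\subsection{Horofunctions}

For $x\in M$ put $\xi_x(y)=d(x,o)-d(x,y)$. Let $\widehat M$ be the closure of $\{\xi_x:x\in M\}$ under uniform convergence on compact sets. Its elements are the \emph{horofunctions}.

Horofunctions are $1$-Lipschitz and vanish at $o$. Among such functions the topology is that of pointwise convergence on a countable dense set. Hence $\widehat M$ is compact and metrizable, and $(\eta,y)\mapsto\eta(y)$ is continuous on $\widehat M\times M$.

\subsection{Random probabilities}

Let $K$ be a nonempty compact metrizable space, and $\mathcal P(K)$ the compact space of Borel probabilities on $K$ with the topology of weak convergence.

\begin{lemma}[Ces\`aro convergent subsequences]\label{cesaro}
For any random elements $\mu_1,\mu_2,\ldots$ of $\mathcal P(K)$ there are deterministic indices $n_1<n_2<\cdots$ such that $\frac1k\sum_{j=1}^k\mu_{n_j}$ converges almost surely in $\mathcal P(K)$.
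\end{lemma}

\begin{proof}
Take $f_1,f_2,\ldots$ dense in the unit ball of $C(K)$, and let $H$ be the Hilbert space of square summable real sequences. The map $\nu\mapsto(2^{-i}\int f_i\,d\nu)_{i\ge1}$ is affine, continuous, and injective. It therefore identifies $\mathcal P(K)$ with a compact convex subset of the unit ball of $H$.

The $\mu_n$ now lie in the unit ball of the Hilbert space $L^2(\Omega;H)$, so a subsequence converges weakly to some $\mu$ in that ball. This allows us to choose $n_1<n_2<\cdots$ one at a time so that
\[\E{\langle S_{k-1},\mu_{n_k}-\mu\rangle}\le1,\qquad\text{where }S_k=\sum_{j=1}^k(\mu_{n_j}-\mu),\quad S_0=0.\]
Expanding the square gives $\E{|S_k|^2}\le\E{|S_{k-1}|^2}+2+4$, and so $\E{|S_k|^2}\le6k$.

Hence $\sum_m|S_{m^2}/m^2|^2$ has finite mean, and $S_{m^2}/m^2\to0$ almost surely. Since $|S_k-S_{m^2}|\le2m(1+|\mu|)$ for $m^2\le k<(m+1)^2$, also $S_k/k\to0$ almost surely. Thus the averages converge to $\mu$, which lies in $\mathcal P(K)$ because this set is closed and convex.
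\end{proof}

\begin{lemma}[Sampling]\label{sampling}
There is a Borel map $Q:\mathcal P(K)\times[0,1]\to K$ such that, for $u$ uniform on $[0,1]$ and every $\nu$, the law of $Q(\nu,u)$ is $\nu$.
\end{lemma}

\begin{proof}
Let $\pi$ be a continuous map from the Cantor set $\mathcal C\subset[0,1]$ onto $K$ \cite[Theorem 4.18]{kechris}. Its right inverse $g(y)=\min\pi^{-1}(y)$ is Borel, because $\{g\le t\}=\pi(\mathcal C\cap[0,t])$ is compact. Put
\[q(\nu,v)=\min\{t\in[0,1]:\nu(g\le t)\ge v\}.\]
Then $q(\nu,v)\le t$ exactly when $v\le\nu(g\le t)$. So $q$ is Borel, and $q(\nu,u)$ has the law of $g$ under $\nu$. Extend $\pi$ by a constant outside $\mathcal C$ and take $Q=\pi\circ q$.
\end{proof}

\section{Statement and proof of the formula}

\begin{theorem}[Furstenberg type formula, \cite{clp17}]\label{main}
Let $(x_n)_{n\in\Z}$ be distance stationary in $M$ with $\E{d(x_0,x_1)}<+\infty$, and let $u$ be uniform on $[0,1]$ and independent of $(x_n)_{n\in\Z}$. Then $\frac1nd(x_0,x_n)$ converges almost surely and in $L^1$ to a limit $\ell$ as $n\to+\infty$, and:
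\begin{enumerate}
\item Along a deterministic subsequence, the random probabilities $\mu_n=\frac1n\sum_{i=1}^n\delta_{\xi_{x_{-i}}}$ on $\widehat M$ almost surely have a Ces\`aro limit $\mu\in\mathcal P(\widehat M)$.
\item Some $\sigma(u,\mu)$-measurable random horofunction $\xi$ has conditional law $\mu$ given $(x_n)_{n\in\Z}$.
\item The increments $(\xi(x_n)-\xi(x_{n+1}))_{n\in\Z}$ form a stationary sequence, whose Birkhoff limit is almost surely $\ell$. Consequently $\E{\ell}=\E{\xi(x_0)-\xi(x_1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{cesaro} with $K=\widehat M$ gives the subsequence $(n_j)$ and the limit $\mu$ of the first claim. Since $\mu$ is a function of $(x_n)_{n<0}$ and $u$ is independent of $(x_n)_{n\in\Z}$, the second claim holds with $\xi=Q(\mu,u)$.

\emph{The law of the increments.} For $\eta\in\widehat M$ write $\Delta\eta=(\eta(x_n)-\eta(x_{n+1}))_{n\in\Z}$, and put
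\[D=\bigl(d(x_0,x_{n+1})-d(x_0,x_n)\bigr)_{n\in\Z}.\]
The $n$-th term of $\Delta\xi_{x_{-i}}$ is $d(x_{-i},x_{n+1})-d(x_{-i},x_n)$. Adding $i$ to all indices shows that $\Delta\xi_{x_{-i}}$ has the law of $T^iD$.

Let $F:\R^\Z\to\R$ be either bounded and continuous, or the coordinate $F(s)=s_0$. Then $\eta\mapsto F(\Delta\eta)$ is continuous on $\widehat M$, and its absolute value is at most a constant or $d(x_0,x_1)$, respectively. The first two claims and dominated convergence give
\begin{equation}\label{key}
\E{F(\Delta\xi)}=\E{\int F(\Delta\eta)\,d\mu(\eta)}
=\lim_{k\to+\infty}\frac1k\sum_{j=1}^k\frac1{n_j}\sum_{i=1}^{n_j}\E{F(T^iD)}.
\end{equation}

For bounded $F$, replacing $F$ by $F\circ T$ changes the average over $i$ by at most $2\sup|F|/n_j$, which does not affect the limit. Hence $\Delta\xi$ is stationary. Let $B$ be its Birkhoff limit.

For $F(s)=s_0$ the sum over $i$ telescopes. With $a_m=\E{d(x_0,x_m)}\le ma_1$ we get
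\begin{equation}\label{mean}
\E{B}=\E{\xi(x_0)-\xi(x_1)}=\lim_{k\to+\infty}\frac1k\sum_{j=1}^k\frac{a_{n_j+1}-a_1}{n_j}.
\end{equation}

\emph{The speed.} Define $\ell=\limsup\frac1nd(x_0,x_n)$. Because $\xi$ is $1$-Lipschitz,
\begin{equation}\label{squeeze}
B=\lim_{n\to+\infty}\frac{\xi(x_0)-\xi(x_n)}{n}\le\liminf_{n\to+\infty}\frac{d(x_0,x_n)}{n}\le\ell.
\end{equation}

Fix $m\ge1$ and travel from $x_0$ to $x_n$ through $x_m,x_{2m},\ldots$, finishing with fewer than $m$ single steps. Almost surely these last steps have length $o(n)$. By the triangle inequality, $m\ell$ is at most the Birkhoff limit of $(d(x_{jm},x_{(j+1)m}))_{j\in\Z}$. Thus $m\E{\ell}\le a_m$.

Inserting this in \eqref{mean} gives $\E{B}\ge\E{\ell}$, so both inequalities in \eqref{squeeze} are almost surely equalities. That is, $\frac1nd(x_0,x_n)\to\ell=B$. The convergence also holds in $L^1$, since $\frac1nd(x_0,x_n)$ is dominated by the uniformly integrable averages $\frac1n\sum_{i=0}^{n-1}d(x_i,x_{i+1})$.
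\end{proof}

\begin{remark}
The proof of the third claim applies to every subsequence as in the first claim, and to every $\xi$ with conditional law $\mu$. In particular it covers the horofunction constructed in \cite{clp17}.
\end{remark}

\part{Application to hyperbolic Poisson--Delaunay random walks\label{delaunaypart}}

In this part we use Theorem \ref{main} to prove a sharper form of \cite[Theorem 6]{clp17}.

Several ideas are taken from \cite{clp17}: the reduction to a maximum over horofunctions, the empty ball around the midpoint of an edge, and the use of central symmetries and of the independence of past and future. The main change is that we bound the maximum by counting pairs of neighbors with nearly equal directions. This replaces the Vapnik--Chervonenkis inequality and the truncation to an annulus used there.

From now on $M=\Hyp^d$ with $d\ge2$, and $c,C$ are positive constants which depend only on the dimension and may change from line to line.

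Two points of a locally finite set $X\subset\Hyp^d$ are \emph{Delaunay neighbors} when they lie on the boundary of an open ball which misses $X$, or equivalently when their closed Voronoi cells meet. The resulting graph is connected, since these cells form a locally finite closed cover of a connected space.

Let $P$ be a Poisson process with intensity $\lambda>0$, let $P_o=P\cup\{o\}$, and let $N$ be the set of neighbors of $o$ in $P_o$. Given $P$, let $(x_n)_{n\ge0}$ and $(x_{-n})_{n\ge0}$ be independent simple random walks from $o$ on the Delaunay graph of $P_o$. This is the Poisson--Delaunay random walk (see \cite{bpp}). Let $u$ be uniform on $[0,1]$ and independent of all this.

The \emph{degree biased} probability $\P_\lambda$, with expectation $\mathbb E_\lambda$, has the positive density $|N|/\E{|N|}$ with respect to $\P$. Lemma \ref{edges} below shows that the walk and $\P_\lambda$ are well defined.

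We will use Mecke's formula \cite[Theorem 4.4]{lp}, which states that for measurable $F\ge0$
\[\E{\sum F(P,y_1,\ldots,y_k)}=\lambda^k\int\E{F(P\cup\{y_1,\ldots,y_k\},y_1,\ldots,y_k)}dy_1\cdots dy_k.\]
The sum is over ordered $k$-tuples of distinct points of $P$, and we only need $k=1,2$.

\section{The speed at low intensity}

Put $R=\frac2{d-1}\log(\lambda^{-1})$. For a horofunction $\eta$ put $f_\eta(x)=\eta(x)+d(o,x)$, so that $0\le f_\eta(x)\le2d(o,x)$. For $x\ne o$ let $\theta_x$ be the unit tangent vector at $o$ pointing to $x$. Let $Z(\epsilon)$ be the number of ordered pairs of distinct $x,y\in N$ with $|\theta_x-\theta_y|\le\epsilon$.

The proof of the next theorem refers to three lemmas, which occupy the remaining sections.

\begin{theorem}[Speed up to a bounded error]\label{speed}
For every $\lambda>0$ the speed $\ell_\lambda$ of the Poisson--Delaunay random walk in $\Hyp^d$ is almost surely constant. For $\lambda\le1/2$ it satisfies
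\[\left|\ell_\lambda-\frac2{d-1}\log(\lambda^{-1})\right|\le C.\]
\end{theorem}

\begin{proof}
By Lemma \ref{stationarity} the speed is constant and Theorem \ref{main} applies under $\P_\lambda$. Since $x_0=o$,
\[\ell_\lambda=\El{d(o,x_1)}-\El{f_\xi(x_1)}.\]
The horofunction $\xi$ is a function of $u$ and $(x_n)_{n<0}$. So $x_1$ is uniform on $N$ given $P$ and $\xi$, and
\begin{equation}\label{reduction}
|\ell_\lambda-R|\le\frac1{\E{|N|}}\E{\sum_{x\in N}|d(o,x)-R|+\max_\eta\sum_{x\in N}f_\eta(x)}.
\end{equation}
In view of Lemma \ref{edges}, it is enough to show that the maximum has mean at most $C/\lambda$.

Fix $\eta$, and let $j(t)$ count the $x\in N$ with $f_\eta(x)>t$. By Lemma \ref{directions} one has $j(t)(j(t)-1)\le Z(6e^{-t/2})$, and hence $j(t)\le1+Z(6e^{-t/2})^{1/2}$. Also $j(t)=0$ once $t\ge2\max_{x\in N}d(o,x)$. Therefore
\[\sum_{x\in N}f_\eta(x)=\int_0^{+\infty}j(t)\,dt
\le2R+2\sum_{x\in N}|d(o,x)-R|+\int_0^{+\infty}Z(6e^{-t/2})^{1/2}\,dt.\]
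The right side does not involve $\eta$. By Lemma \ref{edges} and Jensen's inequality its mean is at most
\[2R+\frac C\lambda+\frac C\lambda\int_0^{+\infty}e^{-t/4}\,dt\le\frac C\lambda.\qedhere\]
\end{proof}

\section{Two consequences of the law of cosines}

\begin{lemma}[Directions where $f_\eta$ is large]\label{directions}
For every horofunction $\eta$ and all $x,y\ne o$,
\[|\theta_x-\theta_y|\le3e^{-f_\eta(x)/2}+3e^{-f_\eta(y)/2}.\]
\end{lemma}

\begin{proof}
By density we may take $\eta=\xi_z$ with $z\ne o$. Let $a=d(o,x)$, $b=d(o,z)$, and let $\alpha$ be the angle between $\theta_x$ and $\theta_z$. The hyperbolic law of cosines can be written as
\[\cosh d(x,z)=\cos^2(\alpha/2)\cosh(a-b)+\sin^2(\alpha/2)\cosh(a+b).\]
Since $f_\eta(x)=a+b-d(x,z)$, this gives
\[|\theta_x-\theta_z|^2=4\sin^2(\alpha/2)\le\frac{4\cosh d(x,z)}{\cosh(a+b)}\le8e^{-f_\eta(x)}.\]
The same holds for $y$, and the triangle inequality concludes.
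\end{proof}

\begin{lemma}[Balls through two points]\label{balls}
An open ball with $x$ and $y$ on its boundary contains every point $w$ at distance less than $d(x,y)/2-\log2$ from the midpoint $m$ of $x$ and $y$.
\end{lemma}

\begin{proof}
The center $z$ of the ball lies on the hyperplane through $m$ orthogonal to the segment $[x,y]$, so $\cosh d(z,x)=\cosh d(z,m)\cosh d(m,x)$. By hypothesis $e^{d(m,w)}<\cosh d(m,x)$. Hence
\[\cosh d(z,w)\le e^{d(m,w)}\cosh d(z,m)<\cosh d(z,x).\qedhere\]
\end{proof}

\section{Estimates for Delaunay edges}

\begin{lemma}[Number, length, and direction of edges]\label{edges}
For every $\lambda>0$ the Delaunay graph of $P_o$ is almost surely locally finite, and $\sum_{x\in N}(1+d(o,x))$ has finite mean. For $\lambda\le1/2$ and $\epsilon>0$,
\[\E{|N|}\ge\frac c\lambda,\qquad
\E{\sum_{x\in N}|d(o,x)-R|}\le\frac C\lambda,\qquad
\E{Z(\epsilon)}\le\frac{C\epsilon}{\lambda^2}.\]
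\end{lemma}

\begin{proof}
Put $h=d-1$, so that $e^{hR/2}=1/\lambda$. Let $V(r)$ be the volume of a ball of radius $r$, with $V(r)=0$ for $r\le0$. For $r>0$ the derivative $V'(r)$ is a constant multiple of $\sinh^h r$. So $V(r)e^{-hr}$ and $V'(r)e^{-hr}$ are bounded and have positive limits as $r\to+\infty$.

Fix two points at distance $r$. By Lemma \ref{balls}, they can be neighbors in a set containing $P$ only if $P$ misses a given ball of volume $V(r/2-\log2)$. This has probability
\[p(r)=e^{-\lambda V(r/2-\log2)}\le\exp\left(C\lambda-c\lambda e^{hr/2}\right).\]
In particular $\int_0^{+\infty}(1+r)p(r)V'(r)\,dr<+\infty$. By Mecke's formula, both $\sum_{x\in N}(1+d(o,x))$ and the sum of the degrees of the vertices in any bounded set have finite mean. This proves the first assertion.

Now let $\lambda\le1/2$. A point $x\in P$ belongs to $N$ whenever the open ball with diameter $[o,x]$ misses $P$. Counting only those $x$ with $d(o,x)\le R$ gives
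\[\E{|N|}\ge\lambda V(R)e^{-\lambda V(R/2)}\ge c/\lambda.\]

For the two upper bounds, substitute $r=R+s$ to get
\begin{equation}\label{integral}
\lambda\int_0^{+\infty}(1+|r-R|)\sqrt{p(r)}\,V'(r)\,dr
\le\frac C\lambda\int_{\R}(1+|s|)\exp\left(hs-ce^{hs/2}\right)ds\le\frac C\lambda.
\end{equation}
As $p\le\sqrt p$, the bound on the lengths follows by Mecke's formula.

Finally, two fixed points $x,y$ at distances $r,r'$ from $o$ are both neighbors of $o$ in $P\cup\{o,x,y\}$ with probability at most $\min(p(r),p(r'))\le\sqrt{p(r)p(r')}$. The proportion of pairs of unit vectors within $\epsilon$ of each other is at most $C\epsilon$. Mecke's formula for pairs, in polar coordinates, and \eqref{integral} give
\[\E{Z(\epsilon)}\le C\epsilon\left(\lambda\int_0^{+\infty}\sqrt{p(r)}\,V'(r)\,dr\right)^2\le\frac{C\epsilon}{\lambda^2}.\qedhere\]
\end{proof}

\section{Distance stationarity and a zero-one law}

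\begin{lemma}[Stationarity and constant speed]\label{stationarity}
Under $\P_\lambda$ the walk $(x_n)_{n\in\Z}$ is distance stationary, its steps have finite mean length, and its speed is almost surely constant.
\end{lemma}

\begin{proof}
The mean length of the first step is finite by Lemma \ref{edges}. The degree bias cancels the probability $1/|N|$ of that step, so for measurable $F\ge0$ Mecke's formula gives
\[\El{F(P_o,x_1)}=\frac\lambda{\E{|N|}}\int\E{F(P\cup\{o,x\},x)\mathbf 1_{\{o\sim x\}}}dx,\]
where $o\sim x$ means that $o$ and $x$ are neighbors in $P\cup\{o,x\}$.

Given $(P_o,x_1)$, the sequences $(x_{-n})_{n\ge0}$ and $(x_{1+n})_{n\ge0}$ are independent walks from $o$ and $x_1$. For each $x$, the central symmetry exchanging $o$ and $x$ preserves the law of $P\cup\{o,x\}$ and the relation $o\sim x$, and it swaps the roles of these two walks. So the law of the array of distances is invariant under the change of index $n\mapsto1-n$. By construction it is also invariant under $n\mapsto-n$, and hence under $n\mapsto n+1$.

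The speed $\ell$ exists by Theorem \ref{main}, and shifting the index does not change it. So $(d(x_{-n},x_0),\ell)$ has the law of $(d(x_0,x_n),\ell)$, and $\frac1nd(x_{-n},x_0)\to\ell$ in probability. Thus $\ell$ is determined both by the past and by the future of the walk. These are independent given $P$, so $\ell$ is almost surely a function of $P$. Every vertex is reached with positive probability, so by the Markov property the walk from any other vertex has this same speed.

For a locally finite set $X$, put $L(X)=b$ if its Delaunay graph is locally finite and the walk from each vertex almost surely has speed $b$. Put $L(X)=-1$ if there is no such $b$. The function $L$ is measurable and invariant under isometries, and we have shown that $\ell=L(P_o)$ almost surely.

An isometry invariant event for $P$ can be approximated by an event depending on a bounded region. It is approximated equally well by a distant translate of that event, and the two approximations are independent. So its probability equals its own square. It follows that $L(P)$ is almost surely a constant $b$, and Mecke's formula gives
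\[0=\E{\sum_{x\in P}\mathbf 1_{\{L(P)\ne b\}}}=\lambda\int\P\bigl(L(P\cup\{x\})\ne b\bigr)\,dx.\]
The integrand equals $\P(L(P_o)\ne b)$ for every $x$. Hence $\ell=b$ almost surely.
\end{proof}

\end{document}
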